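\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb,amsmath}

\def\A{\mathcal{A}} \def\B{\mathcal{B}} \def\G{\mathcal{G}}
\def\P{\mathbb{P}} \def\R{\mathbb{R}} \def\Z{\mathbb{Z}}
\def\dd{\mathrm d} \def\ee{\mathrm e} \def\bx{\mathbf x}
\def\bl{{\circ}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}[1][]%
{\par\noindent{\bf Proof#1:}\par\nobreak}%
{\nopagebreak\hspace*{\fill}$\square$\par\medskip}

\begin{document}
\title{A short proof that R/Y + YpR substitution models are solvable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
B\'erard, Gou\'er\'e and Piau proved that, in the R/Y + YpR models of
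neighbor-dependent nucleotide substitutions, dependence has finite range and
the equilibrium frequencies solve finite linear systems. We give a short,
self-contained proof. Each site is cut in two, and the facing halves of
adjacent sites are grouped into cells. The dynamics consists of two kinds of
instructions, neither of which carries information from one cell to another.
Moreover, a cell is empty, and has thus forgotten its past, whenever it lies
between a purine on its left and a pyrimidine on its right. The only
non-degeneracy condition needed is that transversions occur in both
directions.
\end{abstract}

\section*{Introduction}

When the substitution rates at a site of a DNA sequence depend on its
neighbors, the balance equation for the frequency of a word usually involves
longer words, and the equations never close. To discuss a class of exceptions,
we need some vocabulary.

\begin{definition}
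The alphabet $\A:=\{A,T,C,G\}$ is the union of two types, the purines
$R:=\{A,G\}$ and the pyrimidines $Y:=\{C,T\}$. For $z$ in $\A$, let $z^*$ be
the other letter of the same type. A substitution is a transition if it keeps
the type and a transversion otherwise. A YpR dinucleotide is a pyrimidine
followed by a purine.
\end{definition}

Duret and Galtier~\cite{dg} dealt with the mutability of the dinucleotide $CG$
by closing the equations approximately. B\'erard, Gou\'er\'e and
Piau~\cite{bgp} found that they close exactly, in a class of models with $16$
parameters called R/Y + YpR (later RN + YpR). They build the process on finite
circles and show, by an induction on the jumps with a discussion of their sites
and kinds, that a certain encoding of three consecutive letters evolves
autonomously. They reach the integer line by a projective limit, which they
identify through the general theory of~\cite{lig}. Ergodicity comes from
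irreducibility on the circles. A separate coupling event, on three sites,
expresses the equilibrium in terms of the Poisson clocks. This event uses moves
which overwrite a letter unconditionally, and the rates are split into five
families of clocks to provide such moves.

Some of these steps have since been shortened. Falconnet~\cite{fal} computes
with autonomous encoded dinucleotides. B\'erard and Gu\'eguen~\cite{bg} use
encoded words for inference and cut sequences between a purine and a following
pyrimidine, and Huet~\cite{huet} describes the process by its overlapping
encoded dinucleotides (these two descriptions are from memory). B\'erard and
Piau~\cite{bp} give a brief coupling argument, which takes the finite range of
the dynamics as a hypothesis and still needs unconditional moves. Falconnet,
Gantert and Saada~\cite{fgs} prove ergodicity for a larger class of dynamics by
duality or attractiveness, under further conditions on the rates.

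The cells of this paper are these encoded dinucleotides, made from the maps
$\rho$ and $\eta$ of~\cite{bgp}, and we claim no credit for the encoding or for
its autonomy. The simplification comes from two changes. First, we write the
substitutions as instructions to the cells, so that autonomy is part of the
definition. The process is then obtained on the whole line at once, with no
dependence lemma, no limit of finite systems and no general existence theorem.
Second, we couple cells instead of sites. One of the nine states of a cell can
be recognized from the types alone, and the types evolve independently. This one
remark replaces both the irreducibility argument and the coupling event
of~\cite[section~13]{bgp}, from which it removes the middle site and the
unconditional move. As a result, the positivity of all the rates is no longer
needed. Poisson constructions of particle systems are classical,
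see~\cite{lig}, and coupling from the past is due to Propp and
Wilson~\cite{pw}. Our proofs use only elementary facts about Poisson processes
and finite Markov chains.

\section{Description of the models}
\label{s.models}

The parameters are real numbers $v_z\ge0$, $w_z\ge0$ and $r^y_z\ge-w_z$, where
$y$ and $z$ are letters of opposite types. Note that each site of a sequence
$\bx=(x_i)_{i\in\Z}$ lies in at most one YpR dinucleotide.

\begin{definition}\label{d.rates}
In the R/Y + YpR model, $x_i$ is replaced by $z\ne x_i$ at rate
$$
c(i,z,\bx):=
\begin{cases}
v_z & \text{if $z$ and $x_i$ have opposite types,}\\
w_z+r^y_z & \text{if $z=x_i^*$ and $i$ lies in a YpR dinucleotide with other letter $y$,}\\
w_z & \text{if $z=x_i^*$ and $i$ lies in no YpR dinucleotide.}
\end{cases}
$$
\end{definition}

Let $\bx^{i,z}$ be the sequence after this replacement. For a local function
$f$, that is, a function of finitely many sites, set
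$$
\G f(\bx):=\sum_{i}\sum_{z\ne x_i}c(i,z,\bx)\,\big(f(\bx^{i,z})-f(\bx)\big).
$$
A Markov process on $\A^\Z$ is associated to the rates if its semigroup
satisfies
\begin{equation}\label{e.forward}
P_tf=f+\int_0^tP_s\G f\,\dd s\qquad\text{for every local $f$ and every $t\ge0$.}
\end{equation}
This holds in particular for any Feller process whose generator extends $\G$.
Finally, let
$$
v_R:=v_A+v_G,\qquad v_Y:=v_C+v_T,\qquad v:=v_R+v_Y.
$$
\begin{quote}
\textbf{Condition (T)} Both $v_R$ and $v_Y$ are positive.
\end{quote}
Under (T), we write $t_R:=v_R/v$ and $t_Y:=v_Y/v$. Condition (T) is weaker than
the condition (ND) of~\cite{bgp}, which asks that every $v_z$, $w_z$ and
$w_z+r^y_z$ be positive.

\section{Description of the results}

The statements below contain the main results of~\cite{bgp}, namely its
theorems 1 to 6.

\begin{theorem}[Construction and dynamics]\label{t.dyn}
Exactly one Markov process $(X(t))_{t\ge0}$ is associated to the rates, and it
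is Feller. It can be realized with i.i.d.\ marked Poisson processes
$(\xi_i)_{i\in\Z}$ on $\R$ and a measurable map $\Phi$ in such a way that, for
all $i$ and all $0\le s\le t$,
$$
X_i(t)=\Phi\big(X_{i-1}(s),X_i(s),X_{i+1}(s);\,
\xi_{i-1}\cap(s,t],\xi_i\cap(s,t],\xi_{i+1}\cap(s,t]\big).
$$
In particular, from a fixed initial sequence, sets of sites at mutual distances
at least $3$ have independent trajectories.
\end{theorem}

\begin{theorem}[Statics]\label{t.sta}
Assume (T). The process has a unique stationary distribution $\mu$. For every
initial distribution, the law of $n$ consecutive letters of $X(t)$ is within
$$
(n+1)\,(1-t_Rt_Y/3)^{\lfloor vt\rfloor}
$$
of their law under $\mu$, in total variation. There is a measurable map $\Psi$,
which uses only the points in $(-\infty,0]$, such that $\mu$ is the law of
$$
\big(\Psi(\xi_{i-1},\xi_i,\xi_{i+1})\big)_{i\in\Z}.
$$
The measure $\mu$ is invariant and ergodic under translations. At equilibrium
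too, sets of sites at mutual distances at least $3$ have independent
trajectories.
\end{theorem}

\begin{theorem}[R/Y sequences]\label{t.ry}
From a fixed initial sequence, the types of the sites evolve independently.
Under (T), the types at equilibrium are i.i.d.\ with weights $t_R$ and $t_Y$.
\end{theorem}

Let $F(x_1\cdots x_n)$ be the probability under $\mu$ of reading
$x_1\cdots x_n$ at the sites $1,\ldots,n$.

\begin{theorem}[Polynucleotides]\label{t.poly}
Assume (T). Each frequency $F(x_1\cdots x_n)$ is a sum of nine coordinates of
the unique solution of the explicit linear system~(\ref{e.system}), which has
$9\cdot4^n$ unknowns. It is a rational function of the parameters.
\end{theorem}

\begin{theorem}[Nucleotides and YpR dinucleotides]\label{t.ypr}
Assume (T). The four YpR frequencies form the unique solution of an explicit
$4\times4$ linear system, and the four nucleotide frequencies are explicit
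affine functions of them.
\end{theorem}

Proposition~\ref{p.eight} gives the formulas behind theorem~\ref{t.ypr}.

\section{Description of the paper}

Part~A introduces the cells in section~\ref{s.cells}, builds the process in
section~\ref{s.line} and builds its equilibrium in section~\ref{s.past}. Part~B
reads off the linear systems, for $n+1$ cells in section~\ref{s.poly} and for a
single cell in section~\ref{s.ypr}.

\section*{Part A Construction}

\section{Notations and definitions}
\label{s.cells}

Give each site two slots, a left one reserved for purines and a right one
reserved for pyrimidines. A slot may be blank, which we denote by $\bl$. Call a
site proper if exactly one of its slots is filled. We identify $\A^\Z$ with the
fillings in which every site is proper:
$$
A=[A\bl],\qquad G=[G\bl],\qquad C=[\bl C],\qquad T=[\bl T].
$$

\begin{definition}[Cells]
Cell $i$ consists of the right slot of site $i$ followed by the left slot of
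site $i+1$. Its content belongs to $\B:=\{C,T,\bl\}\times\{A,G,\bl\}$.
\end{definition}

For instance, the four inner cells of the word $ACGGT$ appear when one moves
the brackets:
$$
[A\bl]\,[\bl C]\,[G\bl]\,[G\bl]\,[\bl T]
\quad\longrightarrow\quad
A\,(\bl\bl)\,(CG)\,(\bl G)\,(\bl\bl)\,T.
$$
Two letters share a cell exactly when they form a YpR dinucleotide. Every other
letter shares its cell with a blank. Accordingly, we set $r^{\bl}_z:=0$.

\begin{definition}[Instructions]\label{d.instr}
An instruction $\theta_{i,m}$ has an index $i$ in $\Z$, a mark $m$ and a rate
$\lambda_m\ge0$. There are two kinds of marks.
\begin{itemize}
\item Transversion mark $z$, with $z$ in $\A$, of rate $v_z$. Write $z$ in the
slot of site $i$ reserved for its type, provided that this slot is blank. In
any case, erase the other slot of site $i$.
\item Transition mark $(z,y)$, with $z$ in $\A$ and $y$ blank or of the type
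opposite to $z$, of rate $w_z+r^y_z$. If the two entries of cell $i$ are $z^*$
and $y$, replace this $z^*$ by $z$.
\end{itemize}
\end{definition}

An instruction tests only the slot, or the cell, in which it is about to write,
and it erases without any test. In other words:
\begin{quote}
\textbf{Property (a)} The content of cell $i$ after an instruction is determined
by the instruction and by the previous content of cell $i$. It can change only
if the index is $i$ or $i+1$.
\end{quote}
At a proper site, the transversion mark $z$ turns a letter of the opposite type
into $z$ and leaves a letter of the same type alone. Transition marks neither
fill nor erase a slot. Hence:
\begin{quote}
\textbf{Property (b)} A proper site stays proper. After a transversion mark $z$
with index $i$, site $i$ has the type of $z$. No other instruction affects this
type.
\end{quote}
Finally, a letter $z^*$ whose cell has other entry $y$ is turned into $z$ by
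exactly one instruction, whose rate is $w_z+r^y_z$. The instructions therefore
perform the substitutions of definition~\ref{d.rates} at the right rates, that
is, for every local $f$ and every $\bx$ in $\A^\Z$,
\begin{equation}\label{e.gen}
\G f(\bx)=\sum_{i,m}\lambda_m\,\big(f(\theta_{i,m}\bx)-f(\bx)\big).
\end{equation}

\section{Construction on the integer line}
\label{s.line}

Let $(\xi_i)_{i\in\Z}$ be independent marked Poisson processes on $\R$, in each
of which the mark $m$ occurs at rate $\lambda_m$. A point of $\xi_i$ with mark
$m$ stands for the instruction $\theta_{i,m}$. We discard the null event that
some $\xi_i$ is not locally finite or that two points are simultaneous.

\begin{definition}[The process]\label{d.proc}
Fix $\bx$ in $\A^\Z$ and $s\le t$. Start each cell $i$ from its content in
$\bx$, and let it execute in chronological order the finitely many instructions
of $\xi_i$ and $\xi_{i+1}$ in $(s,t]$. Call $X^{s,\bx}(t)$ the resulting
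filling.
\end{definition}

This makes sense by (a), and $X^{s,\bx}(t)$ belongs to $\A^\Z$ by (b). We set
$X(t):=X^{0,\bx}(t)$, where $\bx$ may be random and independent of the points
after time $0$.

For a finite interval $J$, let $B_J(\bx)$ list the contents of the cells $i$ in
$J$, and let $E_J:=B_J(\A^\Z)$. By (a) and (b), each instruction acts on the
finite set $E_J$, and all but finitely many act trivially. So $B_J(X(t))$ is a
finite Markov chain, with generator
\begin{equation}\label{e.q}
Q_Jg(b):=\sum_{i,m}\lambda_m\,\big(g(\theta_{i,m}b)-g(b)\big).
\end{equation}

\begin{proof}[\ of theorem~\ref{t.dyn}]
By definition, $X(t)=X^{s,X(s)}(t)$. Since Poisson processes have independent
and stationary increments, $X$ is a homogeneous Markov process. Site $i$ is read
from the cells $i-1$ and $i$. Their contents at time $s$ are given by
$X_{i-1}(s)$, $X_i(s)$ and $X_{i+1}(s)$, and they obey $\xi_{i-1}$, $\xi_i$ and
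$\xi_{i+1}$ only. This defines $\Phi$, which is a function of three letters and
of a finite list of instructions. It follows that the paths are c\`adl\`ag and
that $P_t$ preserves local functions, so $X$ is Feller.

Every local function has the form $g\circ B_J$, and (\ref{e.gen}) gives
$\G(g\circ B_J)=(Q_Jg)\circ B_J$. Thus a Markov process
satisfies~(\ref{e.forward}) if and only if, for every $J$ and every initial
sequence, the law $p_t$ of $B_J$ at time $t$ satisfies
$p_t=p_0+\int_0^tp_sQ_J\,\dd s$, that is, $p_t=p_0\,\ee^{tQ_J}$. This holds for
$X$, and it determines the semigroup.
\end{proof}

\begin{remark}
Repeating an instruction immediately has no effect, so one may write $[s,t]$
for $(s,t]$ in theorem~\ref{t.dyn}, as in~\cite{bgp}. On a finite interval of
sites, the boundary condition concerns the two outermost slots only. They form
a cell together in the periodic case, and each is paired with a frozen slot in
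the free or fixed case. All the other cells, hence all the interior sites,
evolve as on $\Z$.
\end{remark}

\section{Coupling from the past}
\label{s.past}

If site $i$ holds a purine and site $i+1$ holds a pyrimidine, then cell $i$
holds $\bl\bl$, whatever happened earlier. This suggests the following
definition.

\begin{definition}[Clearing]
A time interval $(s,u]$ clears cell $i$ if both $\xi_i$ and $\xi_{i+1}$ have
transversion marks in $(s,u]$, the last of these being a purine for $\xi_i$ and
a pyrimidine for $\xi_{i+1}$.
\end{definition}

In that case, by (b), cell $i$ holds $\bl\bl$ at time $u$ in every process
started at or before time $s$.

\medskip
\begin{proof}[\ of theorem~\ref{t.sta}]
The intervals $(-k/v,-(k-1)/v]$, $k\ge1$, clear cell $i$ independently, each
with probability $(1-\ee^{-1})^2\,t_Rt_Y\ge t_Rt_Y/3$. Let $N_i$ be the least
$k$ for which this happens. Then
$$
\P(N_i>k)\le(1-t_Rt_Y/3)^k,
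$$
and $N_i$ is almost surely finite by (T). Start each cell $i$ from $\bl\bl$ at
time $-(N_i-1)/v$, run it until time $0$, and call $\bar X$ the resulting
filling. By (a),
\begin{equation}\label{e.agree}
\text{$X^{-t,\bx}(0)$ and $\bar X$ agree on cell $i$, for every $\bx$ and every
$t\ge N_i/v$.}
\end{equation}
In particular, $\bar X$ belongs to $\A^\Z$. Let $\mu$ be its law. Since
$X^{-t,\bx}(0)$ has the law of $X^{0,\bx}(t)$ and $n$ consecutive sites are
covered by $n+1$ cells, (\ref{e.agree}) yields the bound in total variation.
Hence $\nu P_t\to\mu$ for every initial distribution $\nu$, and no measure other
than $\mu$ can be stationary. If $f$ is local, so is $P_sf$, and
$\mu(P_sf)=\lim_t\nu(P_{t+s}f)=\mu(f)$. Thus $\mu$ is stationary.

Cell $i$ of $\bar X$ is a measurable function, the same for every $i$, of the
points of $\xi_i$ and $\xi_{i+1}$ in $(-\infty,0]$. Reading site $i$ from the
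cells $i-1$ and $i$ defines $\Psi$. Likewise, in the stationary process
$X^{0,\bar X}$, the whole trajectory of site $i$ is a function of
$(\xi_{i-1},\xi_i,\xi_{i+1})$, which gives the independence at distance $3$. So
$\mu$ is translation invariant and mixing, hence ergodic.
\end{proof}

\begin{proof}[\ of theorem~\ref{t.ry}]
By (b), the type of site $i$ is that of the last transversion mark of $\xi_i$
since the start, or the initial type if there is none. It involves no other
$\xi_j$. By~(\ref{e.agree}), the type of $\bar X_i$ is that of the last
transversion mark of $\xi_i$ in $(-\infty,0]$, which is a purine with
probability $t_R$.
\end{proof}

\begin{remark}
The definition of $\bar X$ is an algorithm which samples any finite set of
sites exactly from $\mu$. Each cell looks back for a mean time at most
$3/(v\,t_Rt_Y)$, whatever the transition rates.
\end{remark}

\section*{Part B Computation}

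\section{Polynucleotide frequencies}
\label{s.poly}

Assume (T) from now on. Fix $n\ge0$ and let $J:=\{0,\ldots,n\}$. An element of
$E_J$ is a word $a\,x_1\cdots x_n\,a'$, where $a$ in $\{C,T,\bl\}$ is the right
slot of site $0$, each $x_i$ is in $\A$, and $a'$ in $\{A,G,\bl\}$ is the left
slot of site $n+1$. This set of size $9\cdot4^n$ already appears in a remark
of~\cite[section~8.1]{bgp}. With $Q_J$ given by~(\ref{e.q}), consider the
following system for a real row vector $p$:
\begin{equation}\label{e.system}
p\,Q_J=0,\qquad\sum_{b\in E_J}p(b)=1.
\end{equation}

\begin{proof}[\ of theorem~\ref{t.poly}]
The law $\mu_J$ of $B_J$ under $\mu$ solves~(\ref{e.system}) by stationarity. By
theorem~\ref{t.sta}, every row of $\ee^{tQ_J}$ tends to $\mu_J$. So any solution
satisfies $p=p\,\ee^{tQ_J}\to\mu_J$, and $\mu_J$ is the only one. Furthermore,
$$
F(x_1\cdots x_n)=\sum_{a,a'}\mu_J(a\,x_1\cdots x_n\,a').
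$$
The equations $p\,Q_J=0$ add up to zero, so we may delete a fixed one of them.
What remains of~(\ref{e.system}) is a square system with a unique solution, whose
coefficients are affine in the parameters. Cramer's rule expresses the solution
by rational functions whose denominator does not vanish under (T).
\end{proof}

\section{Nucleotide and YpR dinucleotide frequencies}
\label{s.ypr}

It remains to write out the case $n=0$, where $E_J=\B$. Below, $x$ is always a
pyrimidine and $y$ a purine. Given a real vector $p$ on $\B$ with total mass
$1$, let $f(x)$, $f(y)$ and $f(xy)$ be the masses of the events that the first
slot holds $x$, that the second slot holds $y$, and that both happen. The
indicators of these eight events and the constant $1$ form a basis of the
functions on $\B$. Hence any eight real values of $f$ come from exactly one such
$p$. For $p=\mu_J$, they are the frequencies $F(x)$, $F(y)$ and $F(xy)$.

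\begin{definition}
A symbol $Y$ or $R$ in the argument of $f$ indicates a sum over this type, for
instance $f(Yy):=f(Cy)+f(Ty)$. Let
$$
w:=\sum_{z\in\A}w_z,\qquad s_Y:=v_R+w_C+w_T,\qquad s_R:=v_Y+w_A+w_G.
$$
The net fluxes into $xy$ due to the YpR rates, in the first and second slots,
are
$$
D_Y(xy):=r^y_x\,f(x^*y)-r^y_{x^*}\,f(xy),\qquad
D_R(xy):=r^x_y\,f(xy^*)-r^x_{y^*}\,f(xy).
$$
\end{definition}

\begin{prop}\label{p.eight}
The only solution of the following eight equations is $f=F$:
\begin{gather}
s_Y\,f(x)=v_x\,t_R+w_x\,t_Y+D_Y(xA)+D_Y(xG),\label{e.x}\\
s_R\,f(y)=v_y\,t_Y+w_y\,t_R+D_R(Cy)+D_R(Ty),\label{e.y}\\
\begin{aligned}
&(v+w)\,f(xy)+(v_x-w_x)\,f(Yy)+(v_y-w_y)\,f(xR)\\
&\hspace{9em}=v_x\,f(y)+v_y\,f(x)+D_Y(xy)+D_R(xy).
\end{aligned}\label{e.xy}
\end{gather}
\end{prop}

Since $s_Y$ and $s_R$ are positive, (\ref{e.x}) and (\ref{e.y}) give the
nucleotide frequencies as affine functions of the YpR frequencies. Substituting
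them in~(\ref{e.xy}) gives a $4\times4$ system with a unique solution, which is
the system of~\cite[theorem~7]{bgp}. Thus theorem~\ref{t.ypr} follows from the
proposition.

\medskip
\begin{proof}[\ of proposition~\ref{p.eight}]
By section~\ref{s.poly}, $f=F$ if and only if $p\,Q_J=0$. In view of the basis
above, this means that the net flux into each of the eight events is zero.

The first slot is erased at rate $v_R$ and, when blank, receives $x$ at rate
$v_x$. Counting the transitions as well, and adding $w_xf(x)$ to both sides, its
balance reads
\begin{equation}\label{e.bal}
s_Y\,f(x)=v_x\,(1-f(Y))+w_x\,f(Y)+D_Y(xA)+D_Y(xG).
\end{equation}
The terms $D_Y$ cancel when one sums over $x$, because $D_Y(x^*y)=-D_Y(xy)$.
This sum is $v_Rf(Y)=v_Y(1-f(Y))$ for~(\ref{e.bal}), and it is
$s_Yf(Y)=s_Yt_Y$ for~(\ref{e.x}), since $v_Yt_R=v_Rt_Y$. Each pair of equations
thus forces $f(Y)=t_Y$, so the two pairs are equivalent. In the same way,
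(\ref{e.y}) is equivalent to the balance of the second slot.

Finally, $p(\bl y)=f(y)-f(Yy)$ and $p(x\bl)=f(x)-f(xR)$, and the balance of the
state $xy$ is
\begin{align*}
(v+w_{x^*}+w_{y^*})\,f(xy)={}&v_x\,p(\bl y)+v_y\,p(x\bl)
+w_x\,f(x^*y)+w_y\,f(xy^*)\\
&+D_Y(xy)+D_R(xy).
\end{align*}
Adding $(w_x+w_y)\,f(xy)$ to both sides turns this into~(\ref{e.xy}).
\end{proof}

For instance, let $v_z=w_z=1$ for every $z$, let $r^C_A=r^G_T=\varrho$, and let
the other YpR rates be zero. Then $4F(C)=4F(G)=1-\varrho F(CG)$ and
$(8+2\varrho)F(CG)=F(C)+F(G)$. One recovers the value $F(CG)=1/(16+5\varrho)$
found in~\cite{bgp}.

\end{document}
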